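# An explicit placement of an almost complete exceptional sequence and its complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buan, Reiten and Thomas proved that an almost complete exceptional sequence over a hereditary algebra, together with all its complements, can be shifted in the derived category so that exceptional mutations become silting mutations. We give the shifts by a formula and verify it directly from one degree estimate. The proof gives the full theorem over any field, including the location of all objects in the standard fundamental domain and the completeness of the list of complements.

## 1. The theorem

Let $H$ be a finite dimensional hereditary algebra over a field $k$, with $n$ simple modules up to isomorphism. Let $\mathcal D=D^b(\operatorname{mod}H)$. Put $\operatorname{Hom}^s(X,Y)=\operatorname{Hom}_{\mathcal D}(X,Y[s])$ and $\operatorname{Hom}^*=\bigoplus_s\operatorname{Hom}^s$. We write
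$$X\rhd Y\quad\text{if}\quad \operatorname{Hom}^s(X,Y)=0\ \text{ for all } s>0 .$$

A basic object $T$ is *partial silting* if $T\rhd T$, and *silting* if it is maximal with this property. Let $\mathcal S_m$ be the additive subcategory generated by
$$\operatorname{mod}H,\ (\operatorname{mod}H)[1],\ \dots,\ (\operatorname{mod}H)[m-1]\quad\text{and}\quad \operatorname{add}H[m].$$
For $m\ge1$ this is the standard fundamental domain of the $m$-cluster category.

An indecomposable module $E$ is *exceptional* if $\operatorname{Ext}^1(E,E)=0$. A sequence $(E_1,\dots,E_l)$ of exceptional modules is *exceptional* if $\operatorname{Hom}^*(E_j,E_i)=0$ for $j>i$.

Fix an exceptional sequence $(A_0,\dots,A_{n-2})$. By Crawley-Boevey and Ringel [CB, R], for each $0\le i\le n-1$ there is a unique module $C_i$ such that
$$(A_0,\dots,A_{i-1},C_i,A_i,\dots,A_{n-2})$$
is exceptional. Thus
$$\operatorname{Hom}^*(C_i,A_j)=0\ \ (j<i),\qquad \operatorname{Hom}^*(A_j,C_i)=0\ \ (j\ge i). \tag{1}$$
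Consecutive modules $C_i$ are related by the *mutation triangles*
$$C_i\longrightarrow A_i^{r_i}[v_i]\longrightarrow C_{i+1}[w_i]\longrightarrow C_i[1]\qquad(0\le i\le n-2). \tag{2}$$
Here $r_i\geq 0$, $v_i,w_i\in\{0,1\}$, and the first map is a minimal left $(\operatorname{thick}A_i)$-approximation. These classical triangles are part of the data of the theorem. The Appendix recalls their construction.

Define
$$\boxed{\ t_i=w_0+\dots+w_{i-1},\qquad u_i=\begin{cases}t_i+v_i&\text{if } r_i>0,\\ i&\text{if } r_i=0,\end{cases}\ }$$
with $t_0=0$. Put
$$\widehat C_i=C_i[t_i],\qquad \widehat A_i=A_i[u_i],\qquad B_i=\widehat A_i^{\,r_i},\qquad \widehat A=\bigoplus_{i=0}^{n-2}\widehat A_i .$$
Shifting (2) by $t_i$ gives triangles
$$\widehat C_i\xrightarrow{\ f_i\ }B_i\xrightarrow{\ g_i\ }\widehat C_{i+1}\longrightarrow \widehat C_i[1]. \tag{3}$$

**Theorem.**

**(a)** *Each $\widehat A\oplus\widehat C_i$ is silting. That is, $\widehat A$ is an almost complete silting object and each $\widehat C_i$ is a complement of it.*

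**(b)** *The triangles (3) are exchange triangles: $f_i$ is a minimal left, and $g_i$ a minimal right, $\operatorname{add}\widehat A$-approximation.*

**(c)** *All the $\widehat A_i$ and $\widehat C_i$ lie in $\mathcal S_{n-1}$.*

**(d)** *The $\widehat C_i$ are pairwise non-isomorphic, and every complement of $\widehat A$ in $\mathcal S_{n-1}$ is isomorphic to one of them.*

### Previous work

The existence of shifts with these properties is the main theorem of Buan, Reiten and Thomas [BRT, Theorem 4.1]. Theirs is the only proof I know of. It is an induction on $n$ through perpendicular categories, with a recursive placement algorithm and five assertions proved simultaneously. It uses:

- the acyclicity of the Hom-Ext quiver of an exceptional sequence [BRT, Theorem 1.4];
- Bongartz complements;
- the fact that a mutation of a silting object is silting [BRT, Lemma 3.2], proved in general by Aihara and Iyama [AI, Theorem 2.31];
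- the number of complements in $m$-cluster categories (Wrålsen [W], Zhou and Zhu [ZZ]) and the bounds on their degrees [ZZ].

### What is new

The new contributions are the rule $u_i=i$ for $r_i=0$ and its direct verification. We use none of the four ingredients above, no induction on $n$, and no result of [BRT].

The idea is as follows. The object $\widehat C_i$ has a nonzero map to $C_0[i]$, so its degree is $i-1$ or $i$. If $r_i>0$, then $\widehat A_i$ inherits the required vanishing from $\widehat C_i$ and $\widehat C_{i+1}$. If $r_i=0$, then degree $i$ lies strictly above the degrees of $\widehat C_0,\dots,\widehat C_{i-1}$ and strictly below those of $\widehat C_{i+2},\dots,\widehat C_{n-1}$, which gives the same vanishing.

The degree estimate has the same form as that of [ZZ] for cluster complements. Here it is obtained before anything is known to be silting. Formula (6) below is an instance of the familiar relation between helices and Serre duality [B], and we include its proof.

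## 2. Standard facts

We use the following classical results.

**(F1)** [H] Every indecomposable object of $\mathcal D$ is $M[d]$ for an indecomposable module $M$ and an integer $d$, its *degree*. For modules $M,N$, we have $\operatorname{Hom}(M[a],N[b])=0$ unless $b-a\in\{0,1\}$. In particular,
$$M[a]\rhd N[b]\quad\text{whenever } a<b.$$

**(F2)** [H] There is a triangle autoequivalence $\nu$ of $\mathcal D$ with natural isomorphisms $\operatorname{Hom}(Y,\nu X)\cong D\operatorname{Hom}(X,Y)$, where $D=\operatorname{Hom}_k(-,k)$. By naturality, for every nonzero $\varphi\colon Y\to\nu X$ there is $\psi\colon X\to Y$ with $\varphi\psi\neq0$.

**(F3)** [HR, 4.1 and 4.2] The endomorphism ring of an exceptional module is a division ring. The indecomposable summands of a basic module without self-extensions can be ordered into an exceptional sequence.

**(F4)** [CB, R] An exceptional sequence has length at most $n$.

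We also need a well-known consequence (compare [AST] and [BRT, Lemma 2.2]).

**(F5)** The modules underlying the indecomposable summands of a partial silting object can be ordered into an exceptional sequence. Hence, by (F4), a partial silting object with $n$ indecomposable summands is silting.

To prove (F5), order the summands by increasing degree, and use (F3) within each degree. If $M[a]$ and $N[b]$ are summands with $a<b$, then $N[b]\rhd M[a]$ gives $\operatorname{Hom}(N,M)=0=\operatorname{Ext}^1(N,M)$, as required.

## 3. Proof of the theorem

### The degree estimate

By (1), $\operatorname{Hom}^*(B_i,C_0)=0$. So (3) gives $\operatorname{Hom}^{s+1}(\widehat C_{i+1},C_0)\cong\operatorname{Hom}^{s}(\widehat C_i,C_0)$ for all $s$. Since $\widehat C_0=C_0$ is exceptional,
$$\operatorname{Hom}(\widehat C_i,C_0[s])\ne0\iff s=i. \tag{4}$$
By (F1), it follows that
$$i-1\le t_i\le i. \tag{5}$$

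The long exact sequences of (3) also give the following rule.

> **Extension rule.** Suppose $r_j>0$. If $X\rhd \widehat C_j\oplus\widehat C_{j+1}$, then $X\rhd\widehat A_j$. If $\widehat C_j\oplus\widehat C_{j+1}\rhd X$, then $\widehat A_j\rhd X$.

### Proof of (a)

**(i)** *$\widehat C_j\rhd\widehat A_j$ and $\widehat A_j\rhd\widehat C_{j+1}$.*

By (1) and (3),
$$\operatorname{Hom}^s(\widehat C_j,\widehat A_j)\cong\operatorname{Hom}^s(B_j,\widehat A_j),\qquad \operatorname{Hom}^s(\widehat A_j,\widehat C_{j+1})\cong\operatorname{Hom}^s(\widehat A_j,B_j).$$
These groups vanish for $s>0$ because $A_j$ is exceptional.

**(ii)** *$\widehat C_i\rhd\widehat C_j$ for $i\le j$.*

For $j=i$, this holds because $C_i$ is exceptional. For $j=i+1$, apply $\operatorname{Hom}(\widehat C_i,-)$ to $B_i\to\widehat C_{i+1}\to\widehat C_i[1]$, and use (i) and the case $j=i$. For $j\ge i+2$, we have $t_i<t_j$ by (5), so (F1) applies.

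**(iii)** *$\widehat C_i\rhd\widehat A_j$ and $\widehat A_j\rhd\widehat C_l$ for all $i,j,l$.*

By (1) and (i), only the cases $i<j$ and $l>j+1$ remain. If $r_j>0$, they follow from (ii) and the extension rule. If $r_j=0$, they follow from (F1), since (5) gives
$$t_i\le i<j=u_j\qquad\text{and}\qquad u_j=j<l-1\le t_l .$$

**(iv)** *$\widehat A_i\rhd\widehat A_j$ for all $i,j$.*

For $i\ge j$, this holds because $(A_0,\dots,A_{n-2})$ is exceptional. Let $i<j$. If $r_i>0$ or $r_j>0$, use (iii) and the extension rule. Otherwise $u_i=i<j=u_j$, and (F1) applies.

The $n$ indecomposable summands of $\widehat A\oplus\widehat C_i$ are shifts of the terms of an exceptional sequence, so they are pairwise non-isomorphic. The object is partial silting by (ii)–(iv), and therefore silting by (F5). ∎

### Proof of (b)

By (a), $\operatorname{Hom}^1(\widehat C_{i+1},\widehat A)=0=\operatorname{Hom}^1(\widehat A,\widehat C_i)$. The long exact sequences of (3) then show that $f_i$ is a left, and $g_i$ a right, $\operatorname{add}\widehat A$-approximation.

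If $f_i$ were not left minimal, a nonzero summand of $B_i$ would split off its cone $\widehat C_{i+1}$. This is impossible, since $C_{i+1}$ is indecomposable and not isomorphic to $A_i$. Dually, $g_i$ is right minimal because $C_i\not\cong A_i$. ∎

### Proof of (c)

By (1) and (F2), $\nu\widehat C_{n-1}$ is a shift of an exceptional module, and $\operatorname{Hom}^*(A_j,\nu\widehat C_{n-1})=0$ for all $j$. By the uniqueness of $C_0$, it is a shift of $C_0$. As $\operatorname{Hom}(\widehat C_{n-1},\nu\widehat C_{n-1})\ne0$, (4) determines the shift:
$$\nu\widehat C_{n-1}\cong C_0[n-1]. \tag{6}$$

The projective dimension of an indecomposable module $M$ is the largest $s$ with $\operatorname{Ext}^s(M,H)\ne0$. So for $X=M[d]$,
$$X\in\mathcal S_m\iff 0\le d\le m-\operatorname{pd}M\iff H\rhd X\ \text{ and }\ X\rhd H[m]. \tag{7}$$

For $i\le n-2$, we have $0\le t_i\le n-2$, so $\widehat C_i\in\mathcal S_{n-1}$. For $i=n-1$, we have $t_{n-1}\ge0$, and (6) gives
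$$D\operatorname{Hom}^s(\widehat C_{n-1},H[n-1])\cong\operatorname{Hom}(H[s],C_0)=0\qquad(s>0).$$
So $\widehat C_{n-1}\in\mathcal S_{n-1}$ as well.

If $r_j>0$, then $\widehat A_j\in\mathcal S_{n-1}$ by (7) and the extension rule. If $r_j=0$, this holds because $0\le u_j=j\le n-2$. ∎

### Proof of (d)

The $\widehat C_i$ are pairwise non-isomorphic by (4).

Let $Y=M[d]\in\mathcal S_{n-1}$ be indecomposable with $\widehat A\oplus Y$ silting. By (F5), this object yields an exceptional sequence of length $n$. By (F4), we cannot extend that sequence by putting $C_0$ in front. Since $\operatorname{Hom}^*(\widehat A,C_0)=0$, there must be a nonzero map $\varphi\colon Y\to C_0[i]$ for some integer $i$. Then $\operatorname{Ext}^{i-d}(M,C_0)\neq0$, so (7) gives
$$0\le d\le i\le d+\operatorname{pd}M\le n-1.$$

Put $Z_j=\widehat C_j[i-j]$. Then $Z_i=\widehat C_i$, and $Z_0=C_0[i]\cong\nu Z_{n-1}$ by (6). By (F2), there is $\psi\colon Z_{n-1}\to Y$ with $\varphi\psi\ne0$. Rotating and shifting (3) gives triangles
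$$B_j[i-j-1]\longrightarrow Z_{j+1}\longrightarrow Z_j\longrightarrow B_j[i-j].$$

For $j<i$, every map $Y\to Z_j$ lifts to $Z_{j+1}$, because $Y\rhd B_j$. For $j\ge i$, every map $Z_{j+1}\to Y$ extends to $Z_j$, because $B_j\rhd Y$. So both $\varphi$ and $\psi$ factor through $Z_i$, and $\varphi\psi$ is a composite
$$Z_{n-1}\longrightarrow\widehat C_i\xrightarrow{\ \beta\ }Y\xrightarrow{\ \alpha\ }\widehat C_i\longrightarrow Z_0 .$$
Hence $\alpha\beta\ne0$, and $\alpha\beta$ is invertible by (F3). Since $Y$ is indecomposable, $Y\cong\widehat C_i$. ∎

## 4. Two remarks

**The domain is optimal.** Consider any placement in $\mathcal S_m$ whose exchange triangles are shifts of (2). It must send $C_i$ to $\widehat C_i[c]$, for one integer $c\ge0$ independent of $i$. By (6),
$$D\operatorname{Hom}(\widehat C_{n-1},H[n-1])\cong\operatorname{Hom}(H,C_0)\ne0,$$
so (7) forces $n-1+c\le m$. Thus $\mathcal S_{n-1}$ cannot be replaced by a smaller $\mathcal S_m$. Within $\mathcal S_{n-1}$ we have $c=0$, and the only freedom is in the $u_i$ with $r_i=0$.

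**The two naive rules fail.** When $r_i=0$, one might try always taking $u_i=t_{i+1}$, or always taking $u_i=t_i$. Consider the quiver $1\leftarrow2\leftarrow3$, with simple modules $S_1,S_2,S_3$ and indecomposables $M_{12},M_{23}$ of length two.

| $(A_0,A_1)$ | $(C_0,C_1,C_2)$ | $(r_0,r_1)$ | $(t_0,t_1,t_2)$ |
|---|---|---|---|
| $(S_3,M_{12})$ | $(S_1,S_1,S_2)$ | $(0,1)$ | $(0,1,1)$ |
| $(M_{23},S_1)$ | $(S_2,S_3,S_3)$ | $(1,0)$ | $(0,0,1)$ |

In both rows $\operatorname{Ext}^1(A_0,A_1)\ne0$, so we need $u_0<u_1$. The first naive rule gives $u_0=u_1=1$ in the first row. The second gives $u_0=u_1=0$ in the second row. Our formula gives $(u_0,u_1)=(0,1)$ in both.

## Appendix: the mutation triangles

For completeness we recall the classical construction of (2). Write $C=C_i$ and $A=A_i$.

Since $\operatorname{Ext}^1(A,C)=0$, any nonzero map $C\to A$ is injective or surjective [HR, Lemma 4.1]. If such a map exists, then $\operatorname{Ext}^1(C,A)$ is a quotient of $\operatorname{Ext}^1(A,A)$ or of $\operatorname{Ext}^1(C,C)$, respectively, and so vanishes. Hence $\operatorname{Hom}^*(C,A)$ is concentrated in one degree $v\in\{0,1\}$.

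A basis of this space over the division ring $\operatorname{End}A$ gives a map $f\colon C\to A^r[v]$ with $\operatorname{Hom}^*(f,A)$ bijective. This is the minimal left $(\operatorname{thick}A)$-approximation. Its cone $Z$ satisfies $\operatorname{Hom}^*(Z,A)=0$. Since also $\operatorname{Hom}^*(A,C)=0$, the connecting map $h\colon Z\to C[1]$ induces bijections
$$\operatorname{Hom}^*(Z,Z)\xrightarrow{\ \sim\ }\operatorname{Hom}^*(Z,C[1])\xleftarrow{\ \sim\ }\operatorname{Hom}^*(C[1],C[1]).$$
These identify the two graded endomorphism rings and show that $h\neq0$. By (F1), $Z=C'[w]$ with $C'$ an exceptional module and $w\in\{0,1\}$.

Finally, $\operatorname{Hom}^*(Z,A_j)=0$ for $j<i$ and $\operatorname{Hom}^*(A_j,Z)=0$ for $j>i$, because the same holds with $C$ or $A$ in place of $Z$. By uniqueness, $C'\cong C_{i+1}$.
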